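# The speed of information in Poisson SINR networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baccelli, Błaszczyszyn and Mirsadeghi showed that the expected delay between two nodes of a Poisson ALOHA network grows faster than their distance. This has been read as saying that such a network carries information at speed zero unless infrastructure or power control is added. We prove that the speed is in fact positive. In every dimension $d\ge2$, the delay divided by the distance converges in probability to a finite deterministic constant $\kappa$, and a non-anticipating single-copy routing algorithm achieves linear delay. We also determine exactly when the speed is finite: $\kappa>0$ if and only if the fading $F$ and the path-loss exponent $\beta$ satisfy
$$\int_1^\infty \big(r^{2d+1}\,\mathbf P(F\ge r^\beta)\big)^{2/(d+1)}\,\frac{dr}{r}<\infty .$$
In that case the informed set is asymptotically a Euclidean ball. The same method gives the necessary and sufficient condition for linear growth in long-range first-passage percolation, a problem left open by Chatterjee and Dey.

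## 1. Introduction

### 1.1 The model

We use the space-time SINR graph of [1]. The nodes form a Poisson process $\Phi$ of intensity $\lambda>0$ in $\mathbb R^d$, $d\ge 2$. Fix $\beta>d$, $p\in(0,1)$ and $T>0$. Slot $n$ runs from time $n$ to time $n+1$. Given $\Phi$, all of the following variables are independent:

- access indicators $\chi_u(n)$, which are Bernoulli($p$);
- noise powers $W_v(n)$, with an arbitrary common law on $[0,\infty)$ (so $W\equiv0$ is allowed);
- fading variables $F_{uv}(n)\ge0$, with a common law of finite mean and unbounded support.

We write $u\to v$ in a slot if, in that slot, $\chi_u=1$, $\chi_v=0$ and
$$F_{uv}|u-v|^{-\beta}\ \ge\ T\Big(W_v+\sum_{w\ne u,v}\chi_wF_{wv}|w-v|^{-\beta}\Big).$$
In each slot a packet may wait or cross one such edge. The *delay* $\tau(u,v;n)$ is the least number of slots needed to go from $u$ to $v$ starting at time $n$, and $\tau(u,v)=\tau(u,v;0)$. Let $X(x)$ be the node nearest to $x$. Balls $B(x,r)$ are closed, and $B(r)=B(0,r)$.

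Put $G(r)=\mathbf P(F\ge r^\beta)$ and $\alpha=2/(d+1)$. For a nonincreasing function $g$ define
$$\mathcal J(g)=\int_1^\infty\big(r^{2d+1}g(r)\big)^{\alpha}\,\frac{dr}r .$$
By monotonicity, for any $c>0$, this integral is finite exactly when the series $\sum_k(2^{k(2d+1)}g(c2^k))^\alpha$ converges.

### 1.2 Previous results

For $d=2$, exponential fading and noise bounded below, [1] proves that $\mathbf E^{x,y}\tau(x,y)/|x-y|\to\infty$. Here $\mathbf E^{x,y}$ means that nodes are added at $x$ and $y$. The same paper obtains a finite time constant after a periodic grid of nodes is added, and shows that its mean is positive for constant positive noise. It leaves open:

- whether the time constant itself is infinite in the Poisson case;
- the true asymptotics of the optimal delay, and of the delay of non-anticipating algorithms;
- whether a non-anticipating algorithm achieves linear delay, even with the grid.

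Iyer and Vaze [2] obtained positive speed in a Poisson network by adding power control. Other speed bounds concern simplified models; see [3, 4] and the discussion in [2]. I know of no earlier positive-speed theorem for the Poisson model with fixed power, noise and interference.

In long-range first-passage percolation, each pair $x,y\in\mathbb Z^d$ has an independent exponential passage time of rate $\psi(\|x-y\|_1)$. Mollison [5] studied $d=1$. For $\psi(r)=r^{-a}$ up to slowly varying factors, Chatterjee and Dey [6] proved that growth is linear for $a>2d+1$ and superlinear for $a<2d+1$. They conjectured that
$$\int_1^\infty\Big(\int_t^\infty r^d\psi(r)\,dr\Big)^{1/d}dt<\infty \ \text{ is sufficient,}\qquad \int_1^\infty r^{2d}\psi(r)\,dr<\infty\ \text{ is necessary}\tag{1}$$
for linear growth, and left the exact condition open. Very recently, Baslingker, Spivak and Virág [7, 8], following Ganguly, Ginsburg and Nam [9], found the exact condition for two related models: last-passage percolation and greedy lattice animals.

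### 1.3 New results

**Theorem 1 (the speed is positive).** There is a deterministic $\kappa\in[0,\infty)$ with the following properties.

(a) As $|x-y|\to\infty$, $\ \tau(X(x),X(y))/|x-y|\to\kappa$ in probability. The same holds for $\mathbf E[\tau(X(x),X(y))\mid\Phi]/|x-y|$, the ratio used in [1] to define the time constant.

(b) Almost surely, for every $\varepsilon>0$, all but $o(R^d)$ nodes $v\in B(R)$ satisfy $\big|\tau(X(0),v)-\kappa|v|\big|\le\varepsilon|v|$.

**Theorem 2 (exact criterion and shape).** We have $\kappa>0$ if and only if $\mathcal J(G)<\infty$. In that case there is a constant $C$ such that, almost surely, the informed set $I_t=\{v:\tau(X(0),v)\le t\}$ lies in $B(Ct)$ for all large $t$, and
$$\#\big(I_t\,\triangle\,(\Phi\cap B(t/\kappa))\big)=o(t^d).$$

In particular $0<\kappa<\infty$ for Rayleigh, Rice, Nakagami and log-normal fading, for all parameter values and with or without noise. On the other hand, for $d=2$ and $\beta=4$, Pareto fading with index in $(1,5/4]$ gives $\kappa=0$.

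**Theorem 3 (routing).** There are a constant $C$ and a non-anticipating single-copy algorithm that delivers a packet from $X(x)$ to $X(y)$ within $C|x-y|$ slots, with probability tending to one as $|x-y|\to\infty$. Its route depends only on $\Phi$, and each hop is repeated until it succeeds. The same holds for the Poisson+Grid process of [1].

**Theorem 4 (long-range first-passage percolation).** Let $d\ge2$, let $\psi:[1,\infty)\to(0,\infty)$ be nonincreasing, and let $\mathcal T$ be the passage time.

- If $\mathcal J(\psi)<\infty$, then $\liminf_{|x|\to\infty}\mathcal T(0,x)/|x|\ge c$ almost surely, for some constant $c>0$.
- If $\mathcal J(\psi)=\infty$, then $\mathbf E\,\mathcal T(0,x)/|x|\to0$.

Since $1/d<\alpha<1$, this proves both conjectures in (1). It also shows that neither condition is sharp. For $\psi(r)=r^{-2d-1}(1+\log r)^{-\gamma}$, the conditions in (1) read $\gamma>d$ and $\gamma>1$, whereas growth is linear exactly when $\gamma>(d+1)/2$.

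These results do not contradict the theorems of [1]. The divergence found there is caused by rare voids around the endpoints, and the next statement identifies its size.

**Proposition 5.** Let $F$ be exponential with mean one and let $W\equiv w>0$. With $r=|x-y|\to\infty$,
$$\log\mathbf E^{x,y}\tau(x,y)=Tw\,r^\beta+O(r^d).$$
Moreover, for each unit vector $\mathbf u$, almost surely $\limsup_{t\to\infty}\tau(X(0),X(t\mathbf u))/t=\infty$.

So the convergence of the delay in Theorem 1(a) cannot be upgraded to convergence in mean or to almost sure convergence.

### 1.4 Methods and credit

Routing along a percolation backbone is an idea from [10]. The detour argument follows [11], and local search in percolation clusters appears in [12]. The reduction of a speed bound to a greedy-path problem is due to Gouéré and Marchand [13]. Lemma 10 adapts the insertion argument of [7, 8] to dependent points. Lemma 12 is a multiscale construction in the spirit of [7, 9], for shortcuts that displace the traveller.

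The dependence created by interference is handled by two further arguments. Lemma 11 is a product bound for the effect of voids. Section 5.2 couples the time-varying network to a static family of independent shortcuts.

We use the ergodic theorem, Kingman's subadditive ergodic theorem [14], the multivariate Mecke formula [15], and one fact about lattice boundaries stated in Section 2. Constants $c,C$ may change from line to line and depend only on the model unless otherwise indicated. Given $\Phi$, the slots are i.i.d., so the strong Markov property holds at finite stopping times.

## 2. A backbone, and the proof of Theorem 3

The *load* of a node is $\Lambda(v)=\sum_{w\ne v}|w-v|^{-\beta}$. It is almost surely finite, and it is proportional to the mean power received at $v$. Let $\pi(u,v)=\mathbf P(u\to v\text{ in slot }0\mid\Phi)$.

**Lemma 6.** For each $M$ there is $C_M$ with the following property. In each slot, every node $v$ of load at most $M$ *selects* at most one other node, as a function of $\Phi$, $W_v$ and $(F_{wv})_w$, in such a way that:

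1. $\mathbf P(v\text{ selects }u\mid\Phi)\ge\frac12G(C_M|u-v|)$;
2. if $v$ selects $u$, $\chi_u=1$ and $\chi_v=0$, then $u\to v$.

*Proof.* By Markov's inequality there is $K=K(M)$ such that $W_v+\sum_{w\neq v}F_{wv}|w-v|^{-\beta}<K$ with conditional probability at least $1/2$. Let $v$ select $u$ when
$$F_{uv}|u-v|^{-\beta}\ge K\max(T,1)\quad\text{and}\quad W_v+\sum_{w\ne u,v}F_{wv}|w-v|^{-\beta}<K.$$
These two conditions are independent given $\Phi$, and they cannot hold for two different $u$. Both claims follow. ∎

Given $\Phi$, selections by different nodes are independent of each other and of the access indicators. Also,
$$\pi(u,v)\ge\tfrac12p(1-p)\,G(C_M|u-v|)>0\qquad\text{if }\Lambda(v)\le M.\tag{2}$$
In particular all delays are finite.

A dilation of space only changes $\lambda$ and multiplies $W$ by a constant, so we may choose the unit of length. Call $z\in\mathbb Z^d$ *good* if the cube $z+[-\frac12,\frac12)^d$ contains a node of load at most $M_0$, and *bad* otherwise. The *relay* of a good site is the node of least load in its cube. All ties are broken lexicographically.

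**Lemma 7.** For every $\varepsilon>0$, the unit of length and $M_0$ can be chosen so that $\mathbf P(\text{all sites of }A\text{ are bad})\le\varepsilon^{|A|}$ for every finite $A\subset\mathbb Z^d$.

*Proof.* For an integer $r\ge0$, let $Q(z,r)$ be the half-open cube of side $2r+1$ centred at $z$. Call $Q(z,0)$ *defective* if it has no node at distance at least $a$ from its boundary and from all its other nodes. For $r\ge1$, call $Q(z,r)$ defective if it has more than $K(2r+1)^d$ nodes.

Given $\varepsilon_1>0$, choose the unit so that $\lambda$ is large, then take $a$ small and $K$ large. Each cube $Q$ is then defective with probability at most $\varepsilon_1^{\operatorname{vol}Q}$. If no cube centred at $z$ is defective, summing over dyadic shells and using $\beta>d$ shows that $z$ is good for a suitable $M_0=M_0(a,K)$.

If all sites of $A$ are bad, each is therefore the centre of a defective cube. The Vitali covering lemma gives a disjoint subfamily of total volume at least $3^{-d}|A|$. Disjoint cubes are independent, so the probability is at most
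$$\varepsilon_1^{3^{-d}|A|/2}\Big(1+\sum_{r\ge0}\varepsilon_1^{(2r+1)^d/2}\Big)^{|A|}.$$
Take $\varepsilon_1$ small. ∎

Fix a sufficiently small $\varepsilon=\varepsilon(d)$ and the corresponding unit and $M_0$.

"Connected" refers to nearest neighbours, and "$*$-connected" to $\ell^\infty$-distance one. For a finite $H\subset\mathbb Z^d$, let $\operatorname{fill}(H)$ be the complement of the infinite component of $\mathbb Z^d\setminus H$. Let $\partial H$ be the set of sites outside $\operatorname{fill}(H)$ that are $*$-adjacent to $H$. We use the following fact ([16, Lemma 2.23]; see also [17]):

> If $H$ is finite and $*$-connected, then $\partial H$ is connected.

A *hole* is a $*$-component of bad sites. By Lemma 7 and path counting, all holes are finite. If $H$ is a hole, all sites of $\partial H$ are good. The *backbone* $\mathcal G$ is the set of sites that lie in the fill of no hole.

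Let $\gamma(z,z')$ be the lattice path from $z$ to $z'$ that corrects the coordinates one at a time. Call a site *exposed* if it is bad or $*$-adjacent to a bad site. Let $\mathcal K(z,z')$ be the connected component of $\gamma(z,z')\cup\{\text{exposed sites}\}$ that contains $\gamma(z,z')$.

**Lemma 8.**

1. $\mathbf P(0\in\mathcal G)>1/2$, and $\mathbf P(\operatorname{dist}(x,\mathcal G)>t)\le Ce^{-ct}$ for all $x$ and $t$.
2. $\mathbf P(|\mathcal K(z,z')|\ge n)\le e^{-n}$ for integers $n\ge2|\gamma(z,z')|$.
3. Any $z,z'\in\mathcal G$ are joined by a path of good sites in $\mathcal K(z,z')$.

*Proof.* (1) A $*$-connected set of size $n$ whose fill contains $0$ lies in $[-n,n]^d$, and there are at most $C_d^n$ such sets. By Lemma 7, for $n\ge1$ the probability that $0$ lies in the fill of a hole of size at least $n$ is at most $e^{-n}$.

If $0\notin\mathcal G$, take a hole $H$ whose fill is maximal among those containing $0$. It suffices to show that $\partial H\subset\mathcal G$. Suppose that a site of $\partial H$ lies in $\operatorname{fill}(H')$ for another hole $H'$. The set of sites within $\ell^\infty$-distance one of $H$ is connected and avoids $H'$, so it lies in $\operatorname{fill}(H')$. Then $\operatorname{fill}(H')\supsetneq\operatorname{fill}(H)$, a contradiction.

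(2) On this event there is a connected set of $n$ sites containing $z$, at least half of which are exposed. Its $*$-neighbourhood has at most $3^dn$ sites, of which at least $n/(2\cdot3^d)$ are bad. The probability is at most $C_d^n\,2^{3^dn}\varepsilon^{n/(2\cdot3^d)}\le e^{-n}$.

(3) Follow $\gamma(z,z')$ until the next site belongs to a hole $H$. The current site is joined to $z$ by good sites, so it lies in $\partial H$. The site following the last visit of $\gamma$ to $H$ is joined to $z'$ outside $H$, so it also lies in $\partial H$. Join these two sites inside $\partial H$ and continue. ∎

**The routing rule.** The *gateway* $\hat x$ of a point $x\in\mathbb R^d$ is the relay of the backbone site nearest to $x$. To send a packet between the relays of $z,z'\in\mathcal G$, run a depth-first search from $z$ through the good sites that are exposed or lie on $\gamma(z,z')$. The packet moves from relay to relay with the search and carries the list of visited sites. Each hop is attempted in every even slot until it succeeds. (Odd slots are kept free for Section 5.)

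Each decision uses only the good or bad status of the sites within $\ell^\infty$-distance two. By Lemma 8(3), the packet arrives after at most $2|\mathcal K(z,z')|$ hops. By (2), each attempt succeeds with probability at least a constant $q_0>0$.

Let $\Delta(x,r;S)$ be the largest time taken by this rule from $\hat y$ to $\hat y'$, over all $y,y'\in B(x,r)$, when it starts at time $S$.

**Lemma 9.** For every finite stopping time $S$, every $r\ge1$ and every $t\ge Cr$,
$$\mathbf P(\Delta(x,r;S)>t)\le Ce^{-ct}.$$
In particular $\|\Delta(x,r;S)\|_2\le Cr$.

*Proof.* Let $c_1$ be small. Outside an event of probability $Ce^{-ct}$ we have $\operatorname{dist}(x,\mathcal G)\le c_1t$, and then all the sites concerned lie in $B(x,2r+c_1t)$. By Lemma 8(2) and a union bound over $O(t^{2d})$ pairs, all the searches have at most $q_0t/4$ hops, outside another such event. There are at least $t/2-2$ attempts available. Given $\Phi$, a binomial tail bound and a second union bound finish the proof. ∎

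This proof uses only the law of $\Phi$ and the lower bound $q_0$ on the conditional success probability in even slots.

**Proof of Theorem 3.** Send the packet directly from $X(x)$ to its gateway. Use the routing rule to reach the gateway of $X(y)$, and then send it directly to $X(y)$.

By stationarity, Lemma 8(1) and (2), the durations of the first and last hops are tight, uniformly in $x$ and $y$. With probability tending to one, both $X(x)$ and $X(y)$ lie in $B(x,2|x-y|)$. Lemma 9 then bounds the middle part.

For Poisson+Grid, condition on the position of the grid. The proof of Lemma 7 holds uniformly in that position, and so do Lemmas 8 and 9. ∎

## 3. Proof of Theorem 1

**Step 1: conditional means.** For $z,z'\in\mathbb Z^d$ put $\bar\tau(z,z')=\mathbf E[\tau(\hat z,\hat z')\mid\Phi]$. This family is subadditive by the strong Markov property, stationary under lattice shifts, and square integrable by Lemma 9. Since $\Phi$ is mixing, Kingman's theorem gives constants $\mu(z)$ with
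$$\bar\tau(0,nz)/n\to\mu(z)\quad\text{almost surely and in }L^1.$$
We have $\mu(nz)=n\mu(z)$ and $|\mu(z)-\mu(z')|\le C|z-z'|$. Hence $\mu$ extends to a positively homogeneous Lipschitz function on $\mathbb R^d$.

**Step 2: removing the conditional mean.** We use a second-moment argument going back to Kesten's discussion of [14]. Write $\tau_z=\tau(\hat0,\hat z)$. Then $\tau_{2z}\le\tau_z+\tau'$, where $\tau'=\tau(\hat z,\widehat{2z};\tau_z)$. The variable $\tau'$ has the law of $\tau_z$ and is independent of it given $\Phi$. Therefore
$$\mathbf E[\tau_z\tau']=\mathbf E[\bar\tau(0,z)\bar\tau(z,2z)]\le\mathbf E\,\bar\tau(0,z)^2,$$
and so
$$\mathbf E\tau_{2z}^2\le4\,\mathbf E\tau_z^2-2\,\mathbf E\big(\tau_z-\bar\tau(0,z)\big)^2 .$$
Apply this to $2^jz$, divide by $4^{j+1}$ and sum over $j$. This gives $\sum_j4^{-j}\mathbf E(\tau_{2^jz}-\bar\tau(0,2^jz))^2<\infty$. Consequently
$$2^{-j}\tau_{2^jz}\to\mu(z)\quad\text{almost surely, for every }z\in\mathbb Z^d.\tag{3}$$

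**Step 3: interpolation.** For $M\ge M_0$, call a node $v$ *$M$-regular* if $\Lambda(v)\le M$ and $|v-\hat v|\le M$. All gateways are $M$-regular. By (2), the hops between an $M$-regular node and its gateway, in either direction, succeed with probability at least $c(M)>0$.

Fix $M$ and $\varepsilon$. Lemma 9, a union bound over polynomially many locations and starting times, and Borel–Cantelli give the following. Almost surely, for all large $R$,
$$\tau(u,v;n)\le C\varepsilon R\tag{4}$$
for all $M$-regular $u,v\in B(R)$ with $|u-v|\le\varepsilon R$ and all $0\le n\le R^2$. Here $C$ does not depend on $M$ or $\varepsilon$. The case $\varepsilon=2$ shows that all these nodes are reached from $\hat0$ before time $R^2$.

Every sufficiently distant $v$ is within $\varepsilon|v|$ of a point $y=2^jz$, with $z$ in a finite set depending only on $\varepsilon$. By Lemma 8(1), $|\hat y-y|=o(|y|)$ almost surely. Applying (4) in both directions gives $|\tau(\hat0,v)-\tau_y|\le C\varepsilon|v|$ for distant $M$-regular $v$. Together with (3), this shows that almost surely, for every $M$,
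$$\tau(\hat0,v)=\mu(v)+o(|v|)\quad\text{as }|v|\to\infty\text{ through }M\text{-regular nodes}.\tag{5}$$

The same holds with source $X(0)$. Indeed, let $S=\tau(X(0),\hat0)$ and $S'=\tau(\hat0,X(0))$. Then
$$\tau(X(0),v)\le S+\tau(\hat0,v;S),\qquad \tau(X(0),v;S')\ge\tau(\hat0,v)-S',$$
and shifting time by $S$ or $S'$ preserves the joint law of $\Phi$ and the slots.

**Step 4: conclusion.** As $M\to\infty$, the probability that $X(y)$ is $M$-regular tends to one uniformly in $y$. Hence $(\tau(X(0),X(y))-\mu(y))/|y|\to0$ in probability. The law of $\tau(X(0),X(y))$ depends only on $|y|$, so $\mu(y)=\kappa|y|$ for some $\kappa<\infty$. This proves the first part of (a).

By (5) and Lemma 9,
$$\tau(\hat0,\hat y)/|y|\to\kappa\quad\text{in }L^1.\tag{6}$$
The conditional means of $\tau(\hat0,\hat y)$ and $\tau(X(0),X(y))$ differ by at most the sum of $1/\pi$ over the hops $X(0)\leftrightarrow\hat0$ and $X(y)\leftrightarrow\hat y$, omitting trivial hops. This sum is tight, which proves the second part of (a).

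By the ergodic theorem, the nodes that are not $M$-regular have a spatial density, and this density tends to zero as $M\to\infty$. With Step 3, this proves (b). ∎

## 4. If $\mathcal J(G)<\infty$, then $\kappa>0$

### 4.1 A greedy-path estimate for dependent points

A *list* is a finite sequence $((y_1,k_1),\dots,(y_n,k_n))$ with $y_i\in\mathbb R^d$ and *labels* $k_i\in\{0,1,\dots\}$. Its *length* is that of the closed polygon $0,y_1,\dots,y_n,0$. Its *weight* is $\sum_i2^{k_i}$.

**Lemma 10.** Let $\mathcal S$ be a random countable family of lists, closed under taking subsequences. Let $\varepsilon_k>0$. Suppose that for all $n\ge1$, all labels $k_1,\dots,k_n$ and all Borel $f\ge0$,
$$\mathbf E\sum_{\substack{\text{lists in }\mathcal S\\ \text{with these labels}}}f(y_1,\dots,y_n)\le\prod_{i=1}^n\big(\varepsilon_{k_i}2^{-dk_i}\big)\int f.\tag{7}$$
For each $\zeta>0$ there is $c(\zeta,d)>0$ such that, if $\sum_k\varepsilon_k^\alpha\le c(\zeta,d)$, then almost surely, for all large $t$, every list in $\mathcal S$ of length at most $t$ has weight at most $\zeta t$.

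*Proof. Inserting points into one segment.* For $\theta,\sigma>0$ and a unit vector $\mathbf u$, polar coordinates give
$$I(\theta,\sigma):=\int_{\mathbb R^d} e^{-\theta(|\xi|-\mathbf u\cdot\xi)-\sigma|\xi|}d\xi\le C\int_0^\infty\frac{\phi^{d-2}\,d\phi}{(\theta\phi^2+\sigma)^d}=C_d\,\theta^{-\frac{d-1}2}\sigma^{-\frac{d+1}2}.$$
Let $\ell$ be the length of a polygonal path $a,y_1,\dots,y_n,b$ with steps $\xi_i$. Take $\mathbf u$ in the direction of $b-a$, or arbitrarily if $a=b$. Then $\ell-|a-b|=\sum_i(|\xi_i|-\mathbf u\cdot\xi_i)$. Dropping the factor of the last step shows that, if $\nu I(\theta,\sigma)\le1/2$,
$$\sum_{n\ge0}\nu^n\int e^{-\theta(\ell-|a-b|)-\sigma\ell}\,dy_1\cdots dy_n\le2 .\tag{8}$$

*Several labels.* For a list, let $\ell_j$ be the length of its sublist of labels at least $j$. Thus $\ell_j\ge\ell_{j+1}$. Put
$$\theta_j=\zeta2^{-j}/6,\qquad \sigma_{jk}=C_\zeta\,2^{\alpha(j-k)}\varepsilon_j^\alpha\,2^{-j}\quad(j\ge k).$$
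By the bound on $I$, we can choose $C_\zeta$ so that $e\,2^{j-k}\varepsilon_j2^{-dj}I(\theta_j,\sigma_{jk})\le1/2$ for all $j\ge k$. For $k\le K$ define
$$Z_{kK}=\sum\exp\Big(n-\sum_{j=k}^K\big[\theta_j(\ell_j-\ell_{j+1})+\sigma_{jk}\ell_j\big]\Big),$$
where the sum runs over lists in $\mathcal S$ with all labels in $[k,K]$, and $n$ is the number of points in the list.

Use (7), and integrate out the points of label $k$, then those of label $k+1$, and so on. By (8), each stage gives a factor $2$ for every segment of the remaining polygon. This is a factor $2$ for each remaining point, and one further factor $2$. When label $j$ is reached, each of its points therefore carries the factor $e\,2^{j-k}\varepsilon_j2^{-dj}$, so (8) applies again. With $h=K-k+1$ we obtain $\mathbf EZ_{kK}\le2^h$. Hence
$$\mathbf P(Z_{kK}>e^{bh})\le e^{-(b-1)h}.$$

*Borel–Cantelli.* Fix $A>0$. Let $E_{kK}$ be the event that some list in $\mathcal S$ has a point of label at least $k$ in $B(A2^K)$. By (7) with $n=1$,
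$$\mathbf P(E_{kK})\le CA^d2^{d(K-k)}\bar\varepsilon_k,\qquad \bar\varepsilon_k=\sum_{j\ge k}2^{-d(j-k)}\varepsilon_j .$$
Since $\alpha<1$, we have $\sum_k\bar\varepsilon_k^\alpha<\infty$. Using $\min(x,y)\le x^\alpha y^{1-\alpha}$,
$$\mathbf P\big(E_{kK}\cap\{Z_{kK}>e^{bh}\}\big)\le(CA^d2^{dh}\bar\varepsilon_k)^\alpha e^{-(1-\alpha)(b-1)h}.$$
For $b=b(d)$ large, this is summable over $k$ and $h$. Also $\sum_K\mathbf P(E_{K+1,K})<\infty$. Almost surely, only finitely many of all these events occur.

*Conclusion.* Let $A2^K\le t<A2^{K+1}$ with $K$ large, and take a list in $\mathcal S$ of length at most $t$. It lies in $B(A2^K)$, so it has no label above $K$. For $k\le K$, the number $N_k$ of its labels that are at least $k$ satisfies
$$N_k\le b(K-k+1)+\sum_{j=k}^K\big[\theta_j(\ell_j-\ell_{j+1})+\sigma_{jk}t\big].$$
This is trivial if $N_k=0$, and otherwise follows from $Z_{kK}\le e^{bh}$. The weight of the list is therefore at most
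$$\sum_{k\le K}2^kN_k\le4b\,2^K+\frac{\zeta t}3+C_\zeta\,t\sum_j\varepsilon_j^\alpha\sum_{k\le j}2^{-(1-\alpha)(j-k)}.$$
Take $A=12b/\zeta$ and $c(\zeta,d)$ small. ∎

### 4.2 The effect of voids

When the noise can vanish, a receiver in a void can hear distant transmitters, and many receivers may share one void. The next lemma controls this.

For a node $y$, let $\rho(y)$ be the largest integer $r\ge2$ such that $B(y,r)$ contains at most $r$ nodes. Put $\rho(y)=1$ if there is no such $r$. Adding nodes can only decrease $\rho$. Let $a=2d+2$ and
$$g(s)=\sup_{r\ge1}r^{-a}G(T^{1/\beta}s/r).$$
The function $g$ is nonincreasing.

**Lemma 11.**

1. $\pi(x,y)\le C\rho(y)^ag(|x-y|)$ for all distinct nodes $x,y$.
2. If $\mathcal J(G)<\infty$, then $\mathcal J(g)<\infty$.
3. For distinct points $y_1,\dots,y_n$, with $\rho$ computed in $\Phi\cup\{y_1,\dots,y_n\}$, we have $\mathbf E\prod_i\rho(y_i)^a\le C^n$.

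*Proof.* (1) Let $R$ be the least positive integer such that $B(y,R)$ contains a node $w\ne x,y$ with $\chi_w=1$ and $F_{wy}\ge1$. For integers $r>\rho(y)$,
$$\mathbf P(R>r\mid\Phi)\le(1-pG(1))^{r-2}.$$
Hence $\mathbf E[R^a\mid\Phi]\le C\rho(y)^a$. The event $x\to y$ requires $F_{xy}\ge T(|x-y|/R)^\beta$. Given $\Phi$ and $R$, this has probability at most $R^ag(|x-y|)$.

(2) Splitting the supremum into dyadic ranges of $r$ gives
$$2^{k(2d+1)}g(2^k)\le2^{-k}+C\sum_{0\le j<k}2^{-(k-j)}\,2^{j(2d+1)}G(T^{1/\beta}2^j).$$
Raise this to the power $\alpha<1$ and sum over $k$.

(3) Go through the points with $\rho(y_i)\ge2$ in decreasing order of $\rho$. Retain $y_i$ unless it lies in $B(y_j,\rho(y_j))$ for a previously retained $y_j$. The retained balls with halved radii are disjoint. Each retained $y_j$ accounts for at most $\rho(y_j)$ of the points, and each of these has $\rho\le\rho(y_j)$. Thus
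$$\prod_i\rho(y_i)^a\le\prod_{j\text{ retained}}\rho(y_j)^{a\rho(y_j)}.$$
A ball of radius $r/2$ contains at most $r$ Poisson points with probability at most $e^{r-cr^d}$. Sum over the retained set and its radii, using the independence of disjoint balls:
$$\mathbf E\prod_i\rho(y_i)^a\le\Big(1+\sum_{r\ge2}r^{ar}e^{r-cr^d}\Big)^n .$$
The series converges because $d\ge2$. ∎

### 4.3 The linear lower bound

Put $t(v)=\tau(X(0),v)$. The *parent* of $v\ne X(0)$ is the nearest node $u$ such that $t(u)<t(v)$ and $u\to v$ in slot $t(v)-1$. This defines a tree rooted at $X(0)$.

Fix $\delta\in(0,1)$. Call a tree edge $(u,v)$ *fast* if $t(v)-t(u)\le\delta|u-v|$. A fast edge has length greater than one. Give it label $k$ if its length lies in $[2^k,2^{k+1})$. Let $\mathcal S$ consist of the lists formed by the heads and labels of any finite set of fast edges on one branch, in their order along the branch.

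Given $\Phi$, the probability that specified pairs $(x_1,y_1),\dots,(x_n,y_n)$ are fast edges in this order on a branch is at most
$$\prod_{i=1}^n\delta|x_i-y_i|\,\pi(x_i,y_i).\tag{9}$$
Indeed, at the stopping time $t(x_i)$ we know whether the preceding pairs have already occurred, in order, as fast edges. The $i$th pair must then succeed in one of the next $\lfloor\delta|x_i-y_i|\rfloor$ slots. The strong Markov property and induction give (9).

Among these points, the only possible coincidences are $x_i=y_{i-1}$. For each pattern of coincidences, apply the Mecke formula and Lemma 11(1),(3). The extra points $x_i$ only decrease $\rho$. The $i$th edge contributes at most $C\delta2^{k_i}g(2^{k_i})$, times a factor $C2^{dk_i}$ if $x_i$ is a free variable. Summing over the at most $2^n$ patterns gives (7) with
$$\varepsilon_k=C\delta\,2^{k(2d+1)}g(2^k).$$

By Lemma 11(2), we can choose $\delta$ so small that Lemma 10 applies with $\zeta=1/8$. Suppose the branch to a distant node $v$ has Euclidean length $\ell$. Its list of fast edges has length at most $2\ell+2|X(0)|$, so those edges have total length at most $(\ell+|X(0)|)/2$. Every other edge takes time at least $\delta$ times its length. Hence, almost surely,
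$$\tau(X(0),v)\ge\delta|v|/3\quad\text{for all sufficiently distant nodes }v.$$

Thus $\kappa>0$, and $I_t\subset B(3t/\delta)$ for large $t$. By Theorem 1(b), for each $\varepsilon\in(0,\kappa)$, all but $o(t^d)$ nodes of $I_t\triangle(\Phi\cap B(t/\kappa))$ satisfy $t/(\kappa+\varepsilon)\le|v|\le t/(\kappa-\varepsilon)$. Letting $\varepsilon\to0$ proves the shape statement of Theorem 2.

## 5. If $\mathcal J(G)=\infty$, then $\kappa=0$

### 5.1 Independent shortcuts

Fix an integer $m\ge2$. For $s=2^k$, a *link of size $s$* is a pair $(z,z')$ with $z\in s\mathbb Z^d$ and $z'=z+ms\,\mathbf e$, where $\mathbf e$ is one of the $2d$ signed coordinate vectors. Its *source block* is $z+\{0,\dots,s-1\}^d$ and its *target block* is $z'+\{0,\dots,s-1\}^d$.

We will use sizes $s_1<s_2<\cdots$ with $s_{j+1}\ge2ms_j$. For such sizes:

> **(D)** Two distinct links whose target blocks intersect have disjoint source blocks.

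For equal sizes this is clear. For different sizes, note that the $\ell^\infty$-distance between a source site and a target site of a link of size $s$ lies in $[(m-1)s,(m+1)s]$.

Some links will be declared open. A *route* is a concatenation of straight walks in $\mathbb R^d$ and open links. A walk costs its length. A link of size $s$ costs $s$, although it covers distance $ms$.

**Lemma 12.** Let $P_k\in(0,1]$ satisfy $\sum_kP_k^\alpha=\infty$. There are finitely many sizes as above, with $s_1$ as large as we wish, and a constant $b$, with the following property. Suppose links of these sizes are open independently, with probability at least $P_k$ for size $2^k$. Then for all $x,y$ there is a route from $x$ to $y$, determined by the states of a deterministic finite set of links, with expected cost at most
$$\frac{24\sqrt d}{m}|x-y|+b.$$

*Proof. One cell.* Let $s=2^k$, $L=ms$, $\eta=\eta_0P_k^\alpha$ and $D=L/\eta$, where $\eta_0=\eta_0(d)$ is small. Put $h=1/(2\sqrt d)$. A *cell* is a segment from a point $x$ to $x+D\mathbf u$, with $|\mathbf u|=1$. Choose $\mathbf e$ with $\mathbf e\cdot\mathbf u\ge1/\sqrt d$.

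The *candidates* for this cell are the links $(z,z+L\mathbf e)$ such that $(z-x)\cdot\mathbf u\in[D/3,D/2]$ and $z$ lies within distance
$$w=\big(LD/(15\sqrt d)\big)^{1/2}$$
of the segment. If $\eta_0$ is small, then $D\ge6L$ and $w\ge L$, and the number of candidates is at least
$$c_dDw^{d-1}s^{-d}\ge c_d'\,\eta^{-(d+1)/2}\ge1/P_k .$$
So some candidate is open with probability at least $1/2$.

Consider the walks from $x$ to $z$ and from $z+L\mathbf e$ to $x+D\mathbf u$. Each advances at least $D/3$ along $\mathbf u$. Their transverse displacements are at most $w$ and $2w$. Their total length is therefore at most
$$D-\frac L{\sqrt d}+\frac{5w^2}{2D/3}=D-hL.$$

*Induction over sizes.* Choose the exponents $k$ along an arithmetic progression that starts far enough out, has step at least $\log_2(2m)$, and on which $\sum P_k^\alpha$ still diverges. Write $s_j,L_j,\eta_j,D_j$ for the corresponding quantities.

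We construct routes using the first $j$ sizes with expected cost at most $a_j|x-y|+b_j$, for all $x,y$. Straight walks give $a_0=1$ and $b_0=0$. We claim that, as long as $a_{j-1}\ge12/(hm)$, we may take
$$a_j=a_{j-1}(1-h\eta_j/4),\qquad b_j=L_j .$$

Cut $[x,y]$ into cells of length $D_j$ and a shorter remainder. In each cell use the first open candidate of size $s_j$, if there is one. Replace every remaining walk by the route from stage $j-1$. The endpoints of these walks are independent of the smaller links. Since $b_{j-1}\le s_j/2$, the expected cost of a cell is at most
$$a_{j-1}(D_j-hL_j/2)+s_j+2b_{j-1}\le a_{j-1}(D_j-hL_j/4)=a_jD_j .$$
A remainder of length $r<D_j$ has expected cost at most
$$a_{j-1}r+b_{j-1}\le a_jr+L_j/4+s_j/2\le a_jr+L_j.$$
This proves the claim. Since $\sum_j\eta_j=\infty$, after finitely many stages $a_j<12/(hm)=24\sqrt d/m$. ∎

### 5.2 Realising the shortcuts in the SINR graph

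For a link $\omega$ of size $s$, let $A_\omega$ and $B_\omega$ be the sets of backbone relays in its source and target blocks. Put $\vartheta=p(1-p)/4$. In a given slot:

- $\omega$ is *ready* if at least $\vartheta s^d$ nodes of $A_\omega$ transmit and at least $\vartheta s^d$ nodes of $B_\omega$ do not;
- $\omega$ *fires* if $u\to v$ for some $u\in A_\omega$ and $v\in B_\omega$.

By Lemma 8(1), the ergodic theorem and the law of large numbers, the probability of being ready tends to one as $s\to\infty$. Take $s_1$ so large that, for all links of size at least $s_1$,
$$\mathbf P(\omega\text{ is not ready})\le m^{-2},\qquad\text{and also}\qquad 4d\,s_1^{-d}\le\vartheta/2 .\tag{10}$$
By Lemma 6 there is $C_1$ such that each $v\in B_\omega$ selects each $u\in A_\omega$ with probability at least $\frac12G(C_1ms)$. Put
$$q_s=1-\exp\big(-\vartheta^2s^{2d}G(C_1ms)/4\big).$$

**Lemma 13.** Let $\mathcal L$ be a finite set of links with sizes as above. One slot can be coupled with independent Bernoulli variables $(\xi_\omega)_{\omega\in\mathcal L}$, of parameter $q_s$ for size $s$, so that:

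- $(\xi_\omega)$ is independent of $\Phi$ and the access indicators, taken together;
- every ready link with $\xi_\omega=1$ fires.

*Proof.* Condition on $\Phi$ and the access indicators. Examine the ready links in nondecreasing order of size. For a link $\omega$ of size $s$, go through the non-transmitting nodes $v\in B_\omega$ that are not yet *used*. Ask whether $v$ selects a transmitting node of $A_\omega$. At the first positive answer, declare $v$ used and stop. In that case $\omega$ fires.

Each earlier link has used at most one node, and dyadic blocks are nested or disjoint. So the number of used nodes in $B_\omega$ is at most
$$2d\sum_j(s/s_j)^d\le4d(s/s_1)^d\le\vartheta s^d/2 .$$
At least $\vartheta s^d/2$ nodes are therefore available.

Given the earlier answers, the selections of different nodes remain independent. For an unused node all earlier answers were negative, and by (D) they concerned sets disjoint from $A_\omega$. Its conditional probability of a positive answer is thus at least $\vartheta s^dG(C_1ms)/2$. Hence the examination of $\omega$ succeeds with conditional probability at least $q_s$.

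Thin this success with an independent uniform variable to obtain $\xi_\omega$ with conditional probability exactly $q_s$. For links that are not ready, use independent coins. The resulting product law does not depend on the conditioning. ∎

We may generate this coupling in another order. Given $\Phi$, first sample $\xi$ and the access indicators independently. Then sample the fading and noise from their conditional law.

**End of the proof of Theorem 2.** For $s=2^k$ put
$$P_k=1-(1-q_s)^s\ge c\min\{1,\ s^{2d+1}G(C_1ms)\}.$$
Since $\mathcal J(G)=\infty$, we have $\sum P_k^\alpha=\infty$. Choose sizes by Lemma 12, subject to (10). Fix $x$, and let $\mathcal L$ be the finite set of links that determines the route from $0$ to $x$.

*Construction of the process.* Give each $\omega\in\mathcal L$ of size $s$ a *stack* of $s$ Bernoulli($q_s$) coins. All coins are independent of each other and of $\Phi$. Declare $\omega$ open if its stack contains a one.

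We generate the slots in order, keeping track of the times $t(v)=\tau(\hat0,v)$. Let $S_\omega$ be the first time by which all of $A_\omega$ has been reached. Even slots are sampled afresh. An odd slot is sampled by Lemma 13, in the order just described. If it is the $i$th odd slot at or after $S_\omega$, with $i\le s$, take $\xi_\omega$ to be the $i$th coin in the stack of $\omega$. Otherwise use a fresh coin.

No coin is used twice, and the choice of coins depends only on the past. So the process has the correct law.

Now condition on all the stacks. The route of Lemma 12 becomes deterministic, while $\Phi$ keeps its law. Given $\Phi$, the stacks and the past, the future even slots and the future access indicators still have their original laws. Thus Lemma 9 applies at stopping times, and so does the first bound in (10). All expectations in the next two paragraphs are conditional on the stacks, and the constants $C$ do not depend on $m$.

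*Walks.* For a walk from $y$ to $y'$, Lemma 9 at time $t(\hat y)$ gives
$$\mathbf E\big(t(\hat y')-t(\hat y)\big)_+\le C(|y-y'|+1).$$

*Links.* Let $\omega=(z,z')$ be an open link of size $s$. Let $N$ be the slot in which the first one in its stack is used. Given the stacks, $N$ is a stopping time, and
$$N+1\le S_\omega+2s\le t(\hat z)+\Delta(z,\sqrt d\,s;t(\hat z))+2s .$$
If $\omega$ is ready in slot $N$, it fires. Some node of $B_\omega$ is then reached by time $N+1$, so
$$t(\hat z')\le N+1+\Delta(z',\sqrt d\,s;N+1).$$
With probability at most $m^{-2}$ the link is not ready in slot $N$. In that case we use $t(\hat z')\le t(\hat z)+\Delta(z,ms;t(\hat z))$. By Lemma 9 and Cauchy–Schwarz,
$$\mathbf E\big(t(\hat z')-t(\hat z)\big)_+\le Cs+Cms\cdot m^{-1}\le Cs .$$

*Summation.* Merge consecutive walks of the route, which does not increase its cost. The number of walks is then at most one more than the number of links, and each link costs at least one. Sum the two bounds along the route and average over the stacks:
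$$\mathbf E\,\tau(\hat0,\hat x)\le C\Big(\frac{24\sqrt d}m|x|+b+1\Big).$$
By (6), $\kappa\le C/m$. Since $m$ is arbitrary, $\kappa=0$. ∎

## 6. Proof of Theorem 4

**Suppose $\mathcal J(\psi)<\infty$.** Call an edge of Euclidean length $r$ fast if its passage time is at most $\delta r$. This has probability at most $\delta r\psi(r)$. Label fast edges by dyadic length, as before.

Displace every lattice site by an independent uniform vector in $[-\frac12,\frac12)^d$. Let $\mathcal S$ consist of the lists formed by the displaced heads and labels of any set of fast edges, in order, on a self-avoiding path from $0$. These edges are distinct, and so are their heads. Summing over the tails gives (7) with $\varepsilon_k=C\delta2^{k(2d+1)}\psi(2^k)$.

A path of Euclidean length $\ell$ gives a list of length at most $2(1+\sqrt d)\ell$. Apply Lemma 10 with $\zeta=1/(8(1+\sqrt d))$ and $\delta$ small. Almost surely, on every sufficiently long self-avoiding path from $0$, fast edges make up at most half the length. Hence $\mathcal T(0,x)\ge\delta|x|/2$ for all large $|x|$.

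**Suppose $\mathcal J(\psi)=\infty$.** Write the passage time of each edge of length greater than one as the minimum of two independent exponential clocks of half the rate, one for each orientation. Declare a link of size $s$ open if some oriented edge from its source block to its target block has clock at most $s$. This has probability at least
$$1-\exp\big(-s^{2d+1}\psi((m+d)s)/2\big).$$
By (D), these events are independent for the sizes used in Lemma 12. They are also independent of the nearest-neighbour edges.

Take the route given by Lemma 12 and merge consecutive walks. Use nearest-neighbour paths for the walks and inside the blocks. A walk of length $r$ takes expected time at most $C(r+1)$, and a link of size $s$ takes expected time at most $Cs$. So $\limsup\mathbf E\,\mathcal T(0,x)/|x|\le C/m$ for every $m$. ∎

## 7. Proof of Proposition 5

For the upper bound, use the direct hop, as in [1]. With $a_v=Tr^\beta|v-y|^{-\beta}$,
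$$\pi(x,y)=p(1-p)e^{-Twr^\beta}\prod_{v\in\Phi}\Big(1-\frac{pa_v}{1+a_v}\Big).$$
The Poisson generating functional and scaling give
$$\mathbf E^{x,y}\tau(x,y)\le\mathbf E\frac1{\pi(x,y)}=\frac{e^{Twr^\beta}}{p(1-p)}\exp\Big(\lambda\int\frac{pa_v\,dv}{1+(1-p)a_v}\Big)=\frac{e^{Twr^\beta+Cr^d}}{p(1-p)} .$$

For the lower bound, note that $B(x,r)$ contains no Poisson point with probability $e^{-Cr^d}$. On that event, the probability that the packet can leave $x$ in a given slot is at most
$$Y=e^{-Twr^\beta}+\sum_{v\in\Phi\setminus B(x,r)}e^{-Tw|v-x|^\beta}.$$
The variable $Y$ is independent of that event, and $\mathbf EY\le Ce^{-Twr^\beta}$ for $r\ge1$. Jensen's inequality gives $\mathbf E^{x,y}\tau(x,y)\ge c\,e^{Twr^\beta-Cr^d}$.

For the last claim, let $R=2^j$ and $\varrho=(c\log R)^{1/d}$. Call a ball of radius $\varrho+1$ a *trap* if it contains exactly one node and that node is within distance one of its centre. For small $c$ and large $R$, a given ball is a trap with probability at least $R^{-1/2}$. The segment $[R\mathbf u,2R\mathbf u]$ contains the centres of at least $R/(C\varrho)$ disjoint such balls. By Borel–Cantelli, almost surely one of them is a trap for every large $j$.

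The expected number of receptions from distance at least $\varrho$, by nodes of $B(3R)$ during the first $R^2$ slots, is at most $CR^{d+2}e^{-Tw\varrho^\beta}$. This is summable in $j$ because $\beta>d$. So, for all large $j$, the node in the trap is not reached before time $R^2$. That node is $X(t\mathbf u)$ for some $t\in[R,2R]$, which proves the claim. ∎

## References

1. F. Baccelli, B. Błaszczyszyn and O. Mirsadeghi, Optimal paths on the space-time SINR random graph, *Adv. Appl. Probab.* 43 (2011); arXiv:0911.3721.
2. S. K. Iyer and R. Vaze, Achieving non-zero information velocity in wireless networks, *Ann. Appl. Probab.* 27 (2017); arXiv:1501.00381.
3. R. K. Ganti and M. Haenggi, Bounds on information propagation delay in interference-limited ALOHA networks, *Proc. SpaSWiN* (2009); see also arXiv:0808.4146.
4. P. Jacquet, B. Mans, P. Mühlethaler and G. Rodolakis, Opportunistic routing in wireless ad hoc networks: upper bounds for the packet propagation speed, *IEEE JSAC* 27 (2009).
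5. D. Mollison, The rate of spatial propagation of simple epidemics, *Proc. Sixth Berkeley Symp.*, vol. 3 (1972).
6. S. Chatterjee and P. S. Dey, Multiple phase transitions in long-range first-passage percolation on square lattices, *Comm. Pure Appl. Math.* 69 (2016); arXiv:1309.5757.
7. J. Baslingker, D. Spivak and B. Virág, The shape function of last passage percolation up to constants, arXiv:2611.24319.
8. J. Baslingker, D. Spivak and B. Virág, Sharp integral condition for linear growth of greedy lattice animals, arXiv:2611.24341.
9. S. Ganguly, V. Ginsburg and K. Nam, Last passage percolation in hierarchical environments, arXiv:2411.08018.
10. M. Franceschetti, O. Dousse, D. Tse and P. Thiran, Closing the gap in the capacity of wireless networks via percolation theory, *IEEE Trans. Inform. Theory* 53 (2007).
11. P. Antal and A. Pisztora, On the chemical distance for supercritical Bernoulli percolation, *Ann. Probab.* 24 (1996).
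12. O. Angel, I. Benjamini, E. Ofek and U. Wieder, Routing complexity of faulty networks, *Random Structures Algorithms* 32 (2008).
13. J.-B. Gouéré and R. Marchand, Continuous first-passage percolation and continuous greedy paths model: linear growth, *Ann. Appl. Probab.* 18 (2008).
14. J. F. C. Kingman, Subadditive ergodic theory (with discussion), *Ann. Probab.* 1 (1973).
15. G. Last and M. Penrose, *Lectures on the Poisson Process*, Cambridge University Press (2018), Theorem 4.4.
16. H. Kesten, Aspects of first passage percolation, *Lecture Notes in Math.* 1180, Springer (1986).
17. Á. Timár, Boundary-connectivity via graph theory, *Proc. Amer. Math. Soc.* 141 (2013).
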